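\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Irreducible subfactors: a direct proof]{A direct determination of the irreducible subfactors associated with a state on a matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a state on $M_n(\C)$ with weights $\lambda_1,\dots,\lambda_n$ and a diffuse finite von Neumann algebra $Q$, R\u adulescu associated an irreducible inclusion $N^\lambda(Q)\subseteq M^\lambda(Q)$ of index $\sum 1/\lambda_i$ and type $A_\infty$. For $n=2$ he identified $M^\lambda(Q)$ with a fixed point algebra of $SU_q(2)$ and, when $Q$ is a free group factor, with $L(F_\infty)$.

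We give a short proof of these results. The isomorphism with $L(F_\infty)$ is obtained for both factors and every $n$, by cutting a band matrix into squares of equal size and reading off free generators. The only computational tool needed from free probability is the Wick rule for semicircular elements.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction and definitions}

In this paper we give a simpler proof of the main result of \cite{Ra}. Fix $n\geq2$ and positive weights $\lambda_1,\dots,\lambda_n$ with sum $1$, and put $\delta=(\sum_i\lambda_i^{-1})^{1/2}\geq2$. Let $B=M_n(\C)$, with matrix units $e_{ij}$ and state $\phi(b)=\sum_i\lambda_ib_{ii}$. Let $Q$ be a diffuse von Neumann algebra with a faithful normal tracial state. The state on the free product $P=Q*B$ is again written $\phi$. Define
$$\Phi(x)=\sum_{i,j}\lambda_j^{-1}e_{ij}xe_{ji},\qquad x\in P.$$
Let $M=M^\lambda(Q)$ be the smallest von Neumann subalgebra of $P$ that contains $Q$ and is invariant under $\Phi$, and let $N=N^\lambda(Q)=\Phi(M)$. This is R\u adulescu's non-tracial version of Popa's construction \cite{Po}.

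The result has three parts. First, $N\subseteq M$ is an irreducible inclusion of $II_1$ factors of index $\delta^2$ and type $A_\infty$ (Theorem \ref{subfactor}). Second, $M$ is fixed by the free product action of any compact quantum group with a representation corresponding to these weights, and it is the whole fixed point algebra for $SU_q(2)$ (Theorem \ref{fixed}). Third, if $Q=L(F_d)$ with $1\leq d\leq\infty$, then $N\cong M\cong L(F_\infty)$. Hence $L(F_\infty)$ has irreducible subfactors of every index at least $4$ (Corollaries \ref{iso} and \ref{indices}). The corresponding statements in \cite{Ra} are Lemma 1.5, Theorem 1.6 and Corollaries 2.10 and 2.11, where the isomorphism is stated for $M$ and $n=2$.

The third part is the difficult one. In \cite{Ra} it rests on Takesaki duality for $SO_q(3)$, a computation of the crossed product, and an extension of the random matrix analysis of \cite{Ra1} to infinite traces. Shlyakhtenko and Ueda \cite{ShUe}, who first realized these indices by irreducible subfactors of $L(F_\infty)$, pass through type $III$ inclusions and the classification of free Araki--Woods factors. Popa and Shlyakhtenko \cite{PoSh} realized every standard lattice in $L(F_\infty)$, using a semifinite amalgamated free product with $Q=L(F_\infty)$. Dykema \cite{Dy2} computed that product for every $II_1$ factor $Q$, and Hartglass \cite{Ha} computed the related graph algebras of Guionnet, Jones and Shlyakhtenko \cite{GJS} in infinite depth. These last two computations exhaust a weighted graph by finite parts. Since the vertices have different traces, they need rescaling formulas for free products, together with free scaled products or standard embeddings to control the limit.

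Our simplification is to disregard the vertices. The factor $M$ is a corner of an algebra generated by semicircular blocks that fill a band around the diagonal of $[0,\infty)^2$. We cut $[0,\infty)$ into intervals of length one, wherever the vertices happen to end. The squares just above the diagonal lie in the band, and their polar parts are matrix units. One compression by these matrix units gives free generators (Theorem \ref{band}). We use no rescaling formula, inductive limit, interpolated free group factor, random matrix or crossed product. Nor do we use the fundamental group of $L(F_\infty)$ or the recently announced isomorphism of the free group factors \cite{OAI}.

The tools themselves are known. The semifinite algebra of Section 1 is a concrete form of the one in \cite{PoSh} and \cite{GJS}, built on the matrix representation of the Jones projections from \cite{PiPo}. It also gives the first part of the result, without appeal to \cite{Po}. Semicircular matrices over an infinite measure space come from \cite{Ra2} and \cite{Ra3}. Cutting and pasting of blocks comes from \cite{Ra1}, \cite{Dy1} and \cite{Sh1}, and the use of polar parts as matrix units from \cite{Vo}. The proof of the second part is a shortened form of the parenthesis argument in \cite{Ra}.

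\section{The subfactors and the fixed point algebras}

In this section we realize the Jones tower of $N\subseteq M$ as a sequence of corners of one semifinite algebra. We begin with the tower of the ambient algebra.

Let $P_{-1}=B'\cap P$, so that $P=P_{-1}\otimes B$. For $k\geq0$ put $H_k=(\C^n)^{\otimes k}$ and
$$P_k=P\otimes B(H_k)=P_{-1}\otimes M_n(\C)^{\otimes(k+1)}.$$
We call the matrix factors \emph{legs} and number them $0,\dots,k$, so that leg $0$ is $B$. We embed $P_{k-1}$ in $P_k$ by $x\mapsto x\otimes1$. Let $\rho_j=\delta\operatorname{diag}(\lambda_i)$ for even $j$ and $\rho_j=\rho_0^{-1}$ for odd $j$. In both cases the unnormalized trace $\tr\rho_j$ is $\delta$. With $(\epsilon_i)$ the standard basis of $\C^n$, put
$$\xi_j=\sum_i\rho_j^{1/2}\epsilon_i\otimes\epsilon_i .$$
For $j\geq1$ let $e_j\in P_j$ be the projection onto $\C\xi_j$ in legs $j-1,j$. Let $E_k:P_k\to P_{k-1}$ be the conditional expectation that applies $\delta^{-1}\tr(\rho_{k+1}\,\cdot)$ to leg $k$. On elementary tensors one checks that
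\begin{equation}\label{jones}
E_0=\delta^{-2}\Phi,\qquad e_{k+1}xe_{k+1}=E_k(x)e_{k+1}\quad(x\in P_k),\qquad E_{k+1}(e_{k+1})=\delta^{-2}.
\end{equation}
Since the $\rho_j$ are invertible, $P$ and $e_1,\dots,e_k$ generate $P_k$.

Let $\cH=\bigoplus_{k\geq0}H_k$, and let $1_k$ be the projection onto $H_k$. A \emph{cup} is an operator $\C^n\otimes H_k\to\C^n\otimes H_{k+2}$ that inserts $\xi_j$ as new legs $j-1,j$, where $1\leq j\leq k+2$. We regard it as an element of $B\otimes B(\cH)$. Let $\cC$ be the von Neumann algebra generated by all cups, and $\cD\subseteq1\otimes B(\cH)$ the one generated by the cups with $j\geq2$. Define
$$\cM=W^*(Q,\cC)\subseteq P\bar\otimes B(\cH),\qquad M_k=1_k\cM1_k\subseteq P_k,$$
and consider on $P\bar\otimes B(\cH)$ the faithful normal weight
$$\Tr(x)=\delta\sum_k\bigl(\phi\otimes\tr(\rho_1\otimes\dots\otimes\rho_k\,\cdot)\bigr)(1_kx1_k).$$

The identities $\|\xi_j\|^2=\delta$ and $\rho_j\rho_{j+1}=1$ give the loop and zigzag relations. So the cups and their adjoints represent Temperley--Lieb diagrams with loop value $\delta$, faithfully because $\delta\geq2$ (see \cite{GHJ}, \cite{NeTu}). The space $1_l\cC1_k$ is spanned by the diagrams from $k+1$ to $l+1$ points, and $1_l\cD1_k$ by those in which string $0$ goes straight through. In particular $1_k\cC1_k$ is the unital algebra generated by $e_1,\dots,e_k$, and $1_k\cD1_k$ is the one generated by $e_2,\dots,e_k$. On diagrams, $\delta E_k$ closes the last string to the right, $\delta(\phi\otimes\id)$ closes string $0$ to the left, and $\Tr$ closes all strings to the left.

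\begin{lemma}\label{trace}
The weight $\Tr$ is a semifinite trace on $\cM$, and $(\phi\otimes\id)(\cM)=\cD$. For $k\geq1$ we have $M_{k-1}\otimes1\subseteq M_k$, and $E_k$ maps $M_k$ onto $M_{k-1}$, preserving the normalized traces.
\end{lemma}

\begin{proof}
The modular group of $\phi$ is trivial on $Q$ and is $\operatorname{Ad}\rho_0^{it}$ on $B$ \cite{Bar}. Since $(\rho_{j-1}\otimes\rho_j)\xi_j=\xi_j$, the modular group of $\Tr$ fixes $Q$ and all cups. So $\Tr$ is a trace on $\cM$, with $\Tr(1_k)=\delta^{k+1}$.

The expectation $\phi\otimes\id$ maps $\cC$ onto $\cD$, and $\cD$ commutes with $Q$. Hence $\cM$ is densely spanned by $\cD$ and the alternating products of elements of $(Q\cap\ker\phi)\cD$ and of $\cC\cap\ker(\phi\otimes\id)$. By the freeness of $Q$ and $B$, $\phi\otimes\id$ vanishes on these products.

Adding a leg on the right, $\theta(x)=x\otimes1$, is a normal endomorphism of $P\bar\otimes B(\cH)$. It takes cups to cups and $y\in Q$ to $y(1-1_0)$, so $\theta(\cM)\subseteq\cM$. For $x\in M_k$ we have $E_k(x)=\delta^{-1}c^*\theta(x)c\in M_{k-1}$, where $c$ is the cup that appends $\xi_{k+1}$. Finally, neither side of the equation $\Tr(x)=\delta\Tr(E_k(x))$ changes when $x$ is replaced by $(\phi\otimes\id)(x)\in\cD$. It is therefore enough to check it for a diagram, and then both sides count the same loops.
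\end{proof}

\begin{lemma}\label{corner}
We have $M_0=M$ and $M_k=W^*(M,e_1,\dots,e_k)$ for $k\geq1$.
\end{lemma}

\begin{proof}
Put $L_0=M$ and $L_k=W^*(M,e_1,\dots,e_k)\subseteq P_k$. For $x\in M_0$ we have $\Phi(x)=\delta c^*\theta^2(x)c\in M_0$, where $c\in1_2\cC1_0$ inserts $\xi_1$. So $M\subseteq M_0$, and $L_k\subseteq M_k$.

By definition $E_0(L_0)\subseteq L_0$. If $E_{k-1}(L_{k-1})\subseteq L_{k-1}$, then \eqref{jones} shows that $L_{k-1}$ and $L_{k-1}e_kL_{k-1}$ span a dense subalgebra of $L_k$, and that $E_k(L_k)\subseteq L_{k-1}$. By induction this holds for all $k\geq1$.

Now $M_k$ is densely spanned by the products $x=t_0y_1t_1\cdots y_mt_m$, where $y_i\in Q$, $t_i\in1_{k_i}\cC1_{k_{i+1}}$ and $k_0=k_{m+1}=k$. We may assume that all $k_i$ have the parity of $k$. Take $K\geq\max k_i$ of this parity. Let $w_l\in1_K\cD1_l$ be the isometry that appends the unit vectors $\delta^{-1/2}\xi_{l+2},\delta^{-1/2}\xi_{l+4},\dots,\delta^{-1/2}\xi_K$. It commutes with $Q$. Therefore
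$$xe_{k+2}e_{k+4}\cdots e_K=w_kxw_k^*$$
is a product of the $y_i$ and of the elements $w_{k_i}t_iw_{k_{i+1}}^*\in1_K\cC1_K$, so it lies in $L_K$. Applying $E_{k+1}\cdots E_K$ gives $\delta^{k-K}x\in L_k$.
\end{proof}

\begin{lemma}\label{commutant}
$M'\cap P=\C1$.
\end{lemma}

\begin{proof}
The first step is a standard argument of Popa. Let $u\in Q$ be a Haar unitary. As a $Q$-bimodule, $L^2(P)\ominus L^2(Q)$ is a multiple of $L^2(Q)\otimes L^2(Q)$. The powers of $\operatorname{Ad}u$ tend weakly to zero on it, so $Q'\cap P\subseteq Q$.

Suppose that $z\in Q$ commutes with $\Phi(u)$ and that $\phi(z)=0$. Write $b^\circ=b-\phi(b)$, and expand both sides of $z\Phi(u)=\Phi(u)z$ in reduced words. The component of the left side in $Q^\circ\otimes B^\circ\otimes Q^\circ\otimes B^\circ$ is
$$z\otimes\sum_{i,j}\lambda_j^{-1}e_{ij}^\circ\otimes u\otimes e_{ji}^\circ,$$
and that of the right side is zero. The sum is nonzero because $n\geq2$, so $z=0$.
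\end{proof}

\begin{theorem}\label{subfactor}
$N\subseteq M$ is an irreducible inclusion of $II_1$ factors of index $\sum_i1/\lambda_i$, with Jones tower $(M_k)$. Both of its principal graphs are $A_\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{commutant}, $M'\cap P_k=1\otimes B(H_k)$. This algebra is fixed pointwise by $\phi\otimes\id$, so Lemma \ref{trace} gives $M'\cap M_k=1_k\cD1_k$. A central element of $M_k$ thus lies in $1\otimes B(H_k)$. It commutes with $P$ and with $e_1,\dots,e_k$, hence with $P_k$, so it is a scalar. Therefore each $M_k$ is a $II_1$ factor. Write $\tau$ for its normalized trace.

Put $M_{-1}=N=M\cap P_{-1}$. The expectation $E_0:M\to N$ preserves $\tau$, since
$$\delta^{-2}\tau(E_0(x))=\tau(E_0(x)e_1)=\tau(e_1xe_1)=\tau(xe_1)=\delta^{-2}\tau(x).$$
For $k\geq0$, by \eqref{jones} and Lemma \ref{corner}, the map $xe_{k+1}\mapsto\delta^{-1}x$, $x\in M_k$, extends to a unitary from $L^2(M_{k+1})e_{k+1}$ onto $L^2(M_k)$. It carries left multiplication by $e_{k+1}$ to the projection onto $L^2(M_{k-1})$. So $M_{k+1}$ is the basic construction of $M_{k-1}\subseteq M_k$. In particular $N\cong e_1M_1e_1$ is a factor, and $[M:N]=\tau(e_1)^{-1}=\delta^2$ \cite{Jo}.

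We have seen that $M'\cap M_k$ is the Temperley--Lieb algebra on $k$ strings. By Frobenius reciprocity $N'\cap M_{k-1}$ has the same dimension, so it equals its unital subalgebra generated by $e_1,\dots,e_{k-1}$. Thus both graphs are $A_\infty$, and the case $k=1$ is irreducibility.
\end{proof}

Now let $G$ be a compact quantum group with Haar state $h$, and let $U=(u_{ij})$ be an $n$-dimensional unitary representation of $G$. As in \cite{Ra}, we assume that $U$ corresponds to the weights, in the sense that
\begin{equation}\label{weights}
\sum_j\lambda_j^{-1}u_{sj}^*u_{tj}=\lambda_s^{-1}\delta_{st},\qquad\sum_j\lambda_ju_{js}u_{jt}^*=\lambda_s\delta_{st}.
\end{equation}
The free product action $\alpha$ of $G$ on $P$ \cite{Ue} is given by $\alpha(y)=y\otimes1$ for $y\in Q$ and $\alpha(e_{ij})=\sum_{r,s}e_{rs}\otimes u_{ri}u_{sj}^*$.

We recall the invariant theory of the fundamental representation of $SU_q(2)$ (\cite{Wo}, \cite{Ba1}, \cite{NeTu}). With $\bar U=(u_{ij}^*)$, the fixed vectors of $(U\otimes\bar U)^{\otimes m}$ are spanned by vectors $\zeta_\pi$ indexed by the noncrossing pairings $\pi$ of $\{1,\dots,2m\}$. The coordinate $\zeta_\pi(j_1,\dots,j_{2m})$ is a product over the pairs $a<b$ of $\pi$. The factor is $\delta_{j_aj_b}$ if $a$ is odd, and $\lambda_{j_a}^{-1}\delta_{j_aj_b}$ if $a$ is even.

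\begin{theorem}\label{fixed}
$M\subseteq P^G$, with equality when $U$ is the fundamental representation of $SU_q(2)$.
\end{theorem}

\begin{proof}
If $x\in P^G$, then
$$\alpha(\Phi(x))=\sum_{r,s,t,v}e_{rs}xe_{tv}\otimes\sum_iu_{ri}\Bigl(\sum_j\lambda_j^{-1}u_{sj}^*u_{tj}\Bigr)u_{vi}^*=\Phi(x)\otimes1$$
by \eqref{weights} and unitarity. As $Q\subseteq P^G$, this gives $M\subseteq P^G$.

Apply the normal expectation $(\id\otimes h)\alpha:P\to P^G$ to a word in matrix units and elements $y_i$ of $Q$. The result has the form
\begin{equation}\label{word}
\sum_{j_1,\dots,j_{2m}}\zeta(j_1,\dots,j_{2m})\,y_0e_{j_1j_2}y_1\cdots e_{j_{2m-1}j_{2m}}y_m,
\end{equation}
with $\zeta$ a fixed vector of $(U\otimes\bar U)^{\otimes m}$. So it suffices to show that \eqref{word} lies in $M$ whenever $\zeta=\zeta_\pi$ and all $y_i\in M$. This is clear for $m=0$. Otherwise $\pi$ has a pair $\{a,a+1\}$. We sum over its index, using
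$$\sum_je_{jj}=1\quad(a\text{ odd}),\qquad\sum_j\lambda_j^{-1}e_{sj}ye_{jt}=\Phi(y)e_{st}\quad(a\text{ even}).$$
What remains is an expression of the same form with $m-1$ in place of $m$, and induction applies.
\end{proof}

\begin{remark}
The action of $SU_q(2)$ factors through $SO_q(3)$, which has the same fixed points. For every $n$, the proof gives equality for the free unitary quantum group defined by \eqref{weights}, whose fixed vectors have the same description \cite{Ba2}. The abstract and introduction of \cite{Ra}, though not its Theorem 1.6, also mention equality for $SU_q(n)$. That statement should be restricted to $n=2$. Indeed $(B^\circ)^{\otimes3}$ embeds equivariantly in $P$, and for $n=3$ it has two independent $SU(3)$-invariant vectors, but only one for the free unitary group.
\end{remark}

\section{Determination of the corners of the semifinite algebra}

In this section we identify $M$ and $N$ when $Q=L(F_d)$. We use the Wick rule in the following form \cite{NiSp}. If $(s_i)$ are free semicircular elements of variance $1$, free from an algebra $A$ with respect to a state $\phi$, then
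\begin{equation}\label{wick}
\phi(s_iw)=\sum_{w=w's_iw''}\phi(w')\phi(w'')
\end{equation}
for every word $w$ in $A$ and the $s_j$. For a circular element $\gamma=(s_1+\sqrt{-1}\,s_2)/\sqrt2$, it follows that $\phi(\gamma w)$ is the same sum taken over the occurrences of $\gamma^*$, and vice versa. In particular the moments of $\gamma^*\gamma$ are the Catalan numbers. So $|\gamma|$ has the quarter-circle law, which has no atoms.

Let $\cN$ be a von Neumann algebra with a faithful normal trace $\Tr$, and let $\cB$ be a unital von Neumann subalgebra on which $\Tr$ is semifinite. Let $E:\cN\to\cB$ be the trace preserving expectation. A family $X\subseteq\cN$ is \emph{Gaussian} over $\cB$ if
\begin{equation}\label{gauss}
E(xw)=\sum_{w=w'yw''}E\bigl(xE(w')y\bigr)E(w'')
\end{equation}
for all $x\in X\cup X^*$ and all words $w$ in $\cB$ and $X\cup X^*$. The sum is over the letters $y$ of $w$ taken from $X\cup X^*$. These are the $\cB$-valued semicircular families of \cite{Sp} and \cite{Sh2}. By linearity, any family in the span of $\cB(X\cup X^*)\cB$ is again Gaussian.

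Let $e,f\in\cB$ be nonzero projections of finite trace. A \emph{block of shape} $(e,f)$ is an element $x=exf$ with
$$E(x^*bx)=\Tr(eb)f,\qquad E(xbx^*)=\Tr(fb)e\qquad(b\in\cB),$$
of one of two kinds: \emph{semicircular}, meaning $x=x^*$, or \emph{circular}, meaning $E(x\cB x)=0$. A \emph{free system} over $\cB$ is a countable Gaussian family of blocks in which distinct members $x,y$ are orthogonal, that is, $E(x'\cB y')=0$ for $x'\in\{x,x^*\}$ and $y'\in\{y,y^*\}$.

If $p\in\cB$ is a projection and $Y\subseteq p\cN p$, then inspection of words gives
\begin{equation}\label{compress}
pW^*(\cB,Y)p=W^*(p\cB p,Y).
\end{equation}
If such a $Y$ is a free system over $\cB$, it is also one over $p\cB p$. The next lemma collects the other standard operations.

\begin{lemma}\label{moves}
Let $X$ be a free system over $\cB$.
\begin{enumerate}
\item[(i)] The algebra $W^*(\cB,X)$, with its trace and generators, is determined by $(\cB,\Tr)$ and the shapes and kinds of the blocks. If $\Tr(1)=1$, $X$ is infinite and all shapes are $(1,1)$, it is $\cB*L(F_\infty)$.
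\item[(ii)] If $Y\subseteq X$, then $X\setminus Y$ is a free system over $W^*(\cB,Y)$, with the same shapes and kinds.
\item[(iii)] The following operations, applied to any number of disjoint subfamilies, give a free system that generates the same algebra together with $\cB$.

\emph{Moving.} Replace a block $x$ of shape $(e,f)$ by $vxw^*$, of shape $(vev^*,wfw^*)$. Here $v,w\in\cB$ are partial isometries with $v^*v\geq e$ and $w^*w\geq f$, and $v=w$ if $x$ is semicircular.

\emph{Cutting.} Given finite partitions $e=\sum e_a$ and $f=\sum f_b$ in $\cB$, replace a circular $x$ by the circular blocks $e_axf_b$. Replace a semicircular $x$ by the semicircular blocks $e_axe_a$ and the circular blocks $e_axe_b$, $a<b$.

\emph{Pasting.} Replace a family of blocks having the shapes and kinds produced by a cut with their sum. In the semicircular case, include the adjoints of the circular blocks in the sum.
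\end{enumerate}
\end{lemma}

\begin{proof}
(i) The recursion \eqref{gauss} determines $E$ on all words, and hence determines the GNS representation. By \eqref{wick}, free semicircular and circular elements that are free from $\cB$ form a free system with shapes $(1,1)$.

(ii) Let $\tilde E$ be the expectation onto $W^*(\cB,Y)$, and let $Z$ consist of the members of $X\setminus Y$ and their adjoints. Take $x\in Z$ and apply \eqref{gauss} to $wb$, where $b$ is a word in $\cB$, $Y$ and $Y^*$. By orthogonality only the letters from $Z$ contribute. Since $b$ is arbitrary,
$$\tilde E(xw)=\sum_{w=w'yw'',\ y\in Z}E\bigl(xE(w')y\bigr)\tilde E(w'').$$
By continuity the remaining letters of $w$ may be any elements of $W^*(\cB,Y)$. The case of a single letter $y\in Z$ reads $\tilde E(xby)=E(xE(b)y)$. This shows that shapes, kinds and orthogonality persist, and it turns the displayed formula into \eqref{gauss} for $\tilde E$.

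(iii) The new family is Gaussian by linearity, and the old blocks are recovered from the new ones using $\cB$. For moving and cutting, the covariances are given by
$$E\bigl((uxv)^*b(u'xv')\bigr)=\Tr(eu^*bu')\,v^*fv'\qquad(u,v,u',v',b\in\cB)$$
and the same formula for $x^*$. For pasting, the cross terms vanish by orthogonality, and the other terms add up to the required covariance.
\end{proof}

The following theorem is the main step.

\begin{theorem}\label{band}
Let $\cB$ be generated by orthogonal projections $r_0,r_1,\dots$ with sum $1$ and finite nonzero traces, such that $\Tr(r_j)\geq2\Tr(r_0)$ for $j\geq1$. Let $\cN=W^*(\cB,X)$, where $X$ is a free system over $\cB$ that contains, for each $j\geq0$, a semicircular block $x_j$ of shape $(r_j+r_{j+1},r_j+r_{j+1})$. Then $r_0\cN r_0\cong L(F_\infty)$.
\end{theorem}

\begin{proof}
Multiplying the trace and the blocks by scalars, we may assume $\Tr(r_0)=1$.

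\emph{Step 1: cutting into unit squares.} Cut $x_j$ into
$$a_j=r_jx_jr_j,\qquad y_j=r_jx_jr_{j+1},\qquad z_{j+1}=r_{j+1}x_jr_{j+1}.$$
By \eqref{gauss}, $a_j$ has a semicircle law in $r_j\cN r_j$. So the abelian algebra $A$ generated by $\cB$ and the $a_j$ can be identified with $L^\infty[0,\infty)$, in such a way that $\Tr$ is the Lebesgue integral and the $r_j$ are consecutive intervals. By Lemma \ref{moves}(ii) the other blocks form a free system over $A$. Let $I_m\in A$ be the interval $[m,m+1)$, so that $I_0=r_0$. Call the nonzero products $I_mr_j$ \emph{cells}, order them from left to right, and cut all these blocks along the cells.

Let $m\geq1$, and let $e\leq I_{m-1}$ and $f\leq I_m$ be cells. Each $r_j$ with $j\geq1$ has length at least $2$. So either $e,f\leq r_j$ for some $j\geq1$, or $e\leq r_j$ and $f\leq r_{j+1}$ for some $j\geq0$. Accordingly $ez_jf$ or $ey_jf$ is a circular block of shape $(e,f)$ in our system. For each $m$, paste these blocks into one circular block $c_m$ of shape $(I_{m-1},I_m)$.

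Let $Y$ be the family of the blocks not used so far. Each $r_j$ with $j\geq1$ contains some $I_m$. Hence $Y$ contains infinitely many semicircular blocks $I_mz_jI_m$ of shape $(I_m,I_m)$.

\emph{Step 2: the squares above the diagonal.} Let $\cS=W^*(A,c_1,c_2,\dots)$. We claim that $\cS$ contains partial isometries $v_m$ with $v_m^*v_m=I_m$ and $v_mv_m^*=I_0$, and that $S=I_0\cS I_0$ is isomorphic to $L(F_\infty)$.

Let $(F,\tau)$ be the free product of the algebras $A_m=AI_m$, $m\geq0$, and of algebras generated by circular elements $\gamma_m$, $m\geq1$. Let $\varepsilon_{lm}$ be the matrix units of $B(\ell^2)$. By \eqref{wick},
$$E_{A_{m-1}}(\gamma_mw)=\sum_{w=w'\gamma_m^*w''}\tau(w')E_{A_{m-1}}(w''),$$
and similarly for $E_{A_m}(\gamma_m^*w)$. This says that in $F\bar\otimes B(\ell^2)$ the elements $\gamma_m\otimes\varepsilon_{m-1,m}$ form a free system of circular blocks over $A=\bigoplus A_m\otimes\varepsilon_{mm}$, with shapes $(I_{m-1},I_m)$. By Lemma \ref{moves}(i), we may compute $\cS$ by taking $c_m=\gamma_m\otimes\varepsilon_{m-1,m}$.

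Since $|\gamma_m|$ has no kernel, $\gamma_m=u_m|\gamma_m|$ with $u_m$ a unitary in $W^*(\gamma_m)$. Put $w_0=1$, $w_m=u_1\cdots u_m$ and $v_m=w_m\otimes\varepsilon_{0m}$. Then $v_m\in\cS$, because it is the product of the polar parts of $c_1,\dots,c_m$. Put $S_0=A_0$ and $S_m=W^*(A_m,|\gamma_m|)$ for $m\geq1$. The algebra $\cS$ is generated by the $v_m$ and the algebras $w_mS_mw_m^*\otimes\varepsilon_{00}$. The $v_m$ generate a type $I$ factor in which $I_0$ is minimal. By \eqref{compress}, $S$ is therefore generated by the $w_mS_mw_m^*$.

These algebras are free. Indeed, let $R_m=W^*(A_l,\gamma_l:l<m)$. The algebra $u_mS_mu_m^*\subseteq W^*(A_m,\gamma_m)$ is free from $R_m$. Conjugating by $w_{m-1}\in R_m$, we see that $w_mS_mw_m^*$ is free from $R_m$, which contains $w_lS_lw_l^*$ for all $l<m$. Moreover, for $m\geq1$, $S_m$ is the free product of $A_m$ and $W^*(|\gamma_m|)$. So $S$ is a free product of infinitely many separable diffuse abelian algebras, which proves the claim.

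\emph{Step 3: the remaining blocks.} By Lemma \ref{moves}(ii), $Y$ is a free system over $\cS$. Each $x\in Y$ lies in some $I_l\cN I_m$, and we move it to $v_lxv_m^*$. By \eqref{compress}, $I_0\cN I_0$ is generated by $S$ and a free system over $S$. Call a block \emph{full} if its shape is $(I_0,I_0)$. By Step 1 there are infinitely many full semicircular blocks. Any two of them, $s$ and $s'$, may be replaced by the full circular block $(s+\sqrt{-1}\,s')/\sqrt2$. So to each block $x$ that is not full we can assign its own infinite sequence $b_1,b_2,\dots$ of full blocks of the same kind.

If $x$ has shape $(e,f)$, cut each $b_i$ along $e,I_0-e$ and $f,I_0-f$. Paste the pieces back with the $(e,f)$ pieces shifted by one place. This replaces $x,b_1,b_2,\dots$ by the full blocks
$$x+(b_1-eb_1f),\qquad eb_1f+(b_2-eb_2f),\qquad eb_2f+(b_3-eb_3f),\qquad\dots$$
Now all blocks are full, and Lemma \ref{moves}(i) gives $I_0\cN I_0\cong S*L(F_\infty)\cong L(F_\infty)$.
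\end{proof}

To apply the theorem we recall the structure of the Temperley--Lieb algebras for $\delta\geq2$ (\cite{Jo}, \cite{We}, \cite{GHJ}). Let $p_j\in1_j\cD1_j$ be the Jones--Wenzl projection on legs $1,\dots,j$, with $p_0=1_0$. For $m\geq1$ let $g_m\in1_{m-1}\cC1_{m-1}$ be the one on legs $0,\dots,m-1$, so that $g_1=1_0$. Put $g_0=e_1\in1_1\cC1_1$ and $g_{-1}=0$. The algebra $\cD$ is atomic, and $(p_j)_{j\geq0}$ is a complete list of its inequivalent minimal projections. The $g_m$, $m\geq0$, are orthogonal, inequivalent minimal projections of $\cC$, and
$$p_j\sim g_{j-1}+g_{j+1}\quad\text{in }\cC.$$
The traces $\mu_m=\Tr(g_m)$ satisfy $\mu_0=1$, $\mu_1=\delta$ and $\mu_{m+1}=\delta\mu_m-\mu_{m-1}$.

\begin{corollary}\label{iso}
If $Q=L(F_d)$ with $1\leq d\leq\infty$, then $M^\lambda(Q)\cong N^\lambda(Q)\cong L(F_\infty)$.
\end{corollary}

\begin{proof}
Let $(s_l)$ be free semicircular generators of $Q$, of variance $1$. Let $E_B:P\to B$ be the $\phi$-preserving expectation and put $E=E_B\otimes\id$. For a word $w$ in $\cC$ and the $s_l$, the rule \eqref{wick} gives
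$$E(s_lw)=\sum_{w=w's_lw''}(\phi\otimes\id)(w')\,E(w'').$$
By Lemma \ref{trace} and induction on the length of words, $E(\cM)=\cC$. So $E$ is the trace preserving expectation onto $\cC$, and $(s_l)$ is Gaussian over $\cC$, with $E(s_lcs_{l'})=\delta_{ll'}(\phi\otimes\id)(c)$.

Choose $t_j\in\cC$ with $t_j^*t_j=p_j$ and $t_jt_j^*=g_{j-1}+g_{j+1}$, and put
$$x_{j,l}=\Tr(p_j)^{1/2}\,t_js_lt_j^*.$$
For $c\in\cC$, the element $(\phi\otimes\id)(t_j^*ct_{j'})$ lies in $p_j\cD p_{j'}$. It is therefore zero if $j\neq j'$, and equal to $\Tr(t_jt_j^*c)\Tr(p_j)^{-1}p_j$ if $j=j'$. So the $x_{j,l}$ form a free system over $\cC$ of semicircular blocks, with shapes $(t_jt_j^*,t_jt_j^*)$. Together with $\cC$ they generate every $s_lp_j$. Since $s_l$ commutes with $\cD$ and $\sum p_j$ has central support $1$ in $\cD$, they generate $\cM$.

Let $g=\sum g_m$. By \eqref{compress}, $g\cM g$ is generated by the $g_m$ and the $x_{j,l}$, and it splits into two summands according to the parity of $m$. Since $\delta\geq2$, the sequence $\mu_m$ increases, and
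$$\mu_2=\delta^2-1\geq2\mu_0,\qquad\mu_3=\delta(\delta^2-2)\geq2\mu_1.$$
So Theorem \ref{band} applies to both summands. With $r_j=g_{2j+1}$, the corner it identifies is $1_0\cM1_0=M$. With $r_j=g_{2j}$, it is $e_1M_1e_1\cong N$.
\end{proof}

\begin{corollary}\label{indices}
For every real $\beta\geq4$, the factor $L(F_\infty)$ has an irreducible subfactor of index $\beta$ and type $A_\infty$ that is itself isomorphic to $L(F_\infty)$.
\end{corollary}

\begin{proof}
Take $n=2$ and $\lambda=(t,1-t)$ with $t(1-t)=1/\beta$ in Theorem \ref{subfactor} and Corollary \ref{iso}.
\end{proof}

Lemma 1.5 of \cite{Ra} also notes in passing that $M$ has nontrivial fundamental group, and that $N$ is isomorphic to the factor built from the inverse weights. For $Q=L(F_d)$ both statements follow from Corollary \ref{iso} and \cite{Ra2}. We make no claim about them for other $Q$.

\begin{thebibliography}{NeTu}

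\bibitem[Ba1]{Ba1} T. Banica, {\em Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I {\bf 322} (1996), 241--244.

\bibitem[Ba2]{Ba2} T. Banica, {\em Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. {\bf 190} (1997), 143--172.

\bibitem[Bar]{Bar} L. Barnett, {\em Free product von Neumann algebras of type III}, Proc. Amer. Math. Soc. {\bf 123} (1995), 543--553.

\bibitem[Dy1]{Dy1} K. Dykema, {\em Interpolated free group factors}, Pacific J. Math. {\bf 163} (1994), 123--135.

\bibitem[Dy2]{Dy2} K. Dykema, {\em Subfactors of free products of rescalings of a $II_1$-factor}, arXiv:math/0203212.

\bibitem[GHJ]{GHJ} F. Goodman, P. de la Harpe and V. F. R. Jones, {\em Coxeter graphs and towers of algebras}, MSRI Publications {\bf 14}, Springer, 1989.

\bibitem[GJS]{GJS} A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, {\em A semi-finite algebra associated to a subfactor planar algebra}, J. Funct. Anal. {\bf 261} (2011), 1345--1360.

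\bibitem[Ha]{Ha} M. Hartglass, {\em Free product von Neumann algebras associated to graphs, and Guionnet, Jones, Shlyakhtenko subfactors in infinite depth}, J. Funct. Anal. {\bf 265} (2013), 3305--3324.

\bibitem[Jo]{Jo} V. F. R. Jones, {\em Index for subfactors}, Invent. Math. {\bf 72} (1983), 1--25.

\bibitem[NeTu]{NeTu} S. Neshveyev and L. Tuset, {\em Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es {\bf 20}, Soc. Math. France, 2013.

\bibitem[NiSp]{NiSp} A. Nica and R. Speicher, {\em Lectures on the combinatorics of free probability}, Cambridge University Press, 2006.

\bibitem[OAI]{OAI} OpenAI, {\em An isomorphism of the free group factors}, preprint, 2026.

\bibitem[PiPo]{PiPo} M. Pimsner and S. Popa, {\em Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986), 57--106.

\bibitem[Po]{Po} S. Popa, {\em Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. {\bf 111} (1993), 375--405.

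\bibitem[PoSh]{PoSh} S. Popa and D. Shlyakhtenko, {\em Universal properties of $L(F_\infty)$ in subfactor theory}, Acta Math. {\bf 191} (2003), 225--257.

\bibitem[Ra]{Ra} F. R\u adulescu, {\em Irreducible subfactors derived from Popa's construction for non-tracial states}, arXiv:math/0011084.

\bibitem[Ra1]{Ra1} F. R\u adulescu, {\em Random matrices, amalgamated free products and subfactors of the von Neumann algebra of a free group, of noninteger index}, Invent. Math. {\bf 115} (1994), 347--389.

\bibitem[Ra2]{Ra2} F. R\u adulescu, {\em A one parameter group of automorphisms of $L(F_\infty)\otimes B(H)$ scaling the trace}, C. R. Acad. Sci. Paris S\'er. I {\bf 314} (1992), 1027--1032.

\bibitem[Ra3]{Ra3} F. R\u adulescu, {\em A type $III_\lambda$ factor with core isomorphic to the von Neumann algebra of a free group, tensor $B(H)$}, Ast\'erisque {\bf 232} (1995), 203--209.

\bibitem[Sh1]{Sh1} D. Shlyakhtenko, {\em Some applications of freeness with amalgamation}, J. Reine Angew. Math. {\bf 500} (1998), 191--212.

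\bibitem[Sh2]{Sh2} D. Shlyakhtenko, {\em $A$-valued semicircular systems}, J. Funct. Anal. {\bf 166} (1999), 1--47.

\bibitem[ShUe]{ShUe} D. Shlyakhtenko and Y. Ueda, {\em Irreducible subfactors of $L(F_\infty)$ of index $\lambda>4$}, J. Reine Angew. Math. {\bf 548} (2002), 149--166.

\bibitem[Sp]{Sp} R. Speicher, {\em Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. {\bf 132} (1998), no.~627.

\bibitem[Ue]{Ue} Y. Ueda, {\em A minimal action of the compact quantum group $SU_q(n)$ on a full factor}, J. Math. Soc. Japan {\bf 51} (1999), 449--461.

\bibitem[Vo]{Vo} D. Voiculescu, {\em Circular and semicircular systems and free product factors}, Progr. Math. {\bf 92}, Birkh\"auser, 1990, 45--60.

\bibitem[We]{We} H. Wenzl, {\em On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada {\bf 9} (1987), 5--9.

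\bibitem[Wo]{Wo} S. L. Woronowicz, {\em Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. {\bf 93} (1988), 35--76.

\end{thebibliography}
\end{document}
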